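\documentclass[oneside,10pt]{article}
\usepackage{times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{F_{(\alpha)}}
\newcommand{\hF}{\hat F_{(\alpha)}}
\newcommand{\PR}{\mathbf{Pr}}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title{On a Simple Proof of the Variance and the Sample Complexity of Compressed Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li \cite{Li10} introduced an estimator of the $\alpha$th frequency moment of a data stream, $\alpha=1-\Delta$, whose relative variance from $k$ samples is $\frac{\Delta^2}{k}(3-2\Delta+O(1/k))$. Consequently $O(1/\nu^2)$ samples give relative error $\nu\Delta$, which is what entropy estimation requires. The original analysis uses a formal Taylor series for the variance and infinite series of Gamma ratios for the tails.

We derive both results from one identity, $E\exp\left(-u(1+\Delta u)^{\alpha/\Delta}T\right)=1/(1+u)$, where $T$ is the normalized summand of the estimator. The identity is a consequence of Euler's beta integral. It reduces the mean and variance to expectations of Gamma variables, and it makes the optimal Chernoff exponents elementary. No infinite series or truncation is needed.

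The error terms are uniform in $0<\Delta<1$, and the variance formula holds for every $k$ for which the variance is finite. We also prove the sample size $9\nu^{-2}\log(2/\delta)$, which \cite{Li10} obtained numerically.
\end{abstract}

\section{Introduction}

In the {\em Turnstile} model, a vector $A\in\mathbb{R}^D$ is presented as a stream of updates, each adding a positive or negative amount to one coordinate. We work in the {\em relaxed strict-Turnstile} model: when a query is made, $A$ is nonnegative (and, to avoid a triviality, nonzero). The goal is to recover from a small sketch the frequency moment
\[
\F=\sum_{i=1}^D A[i]^\alpha,\qquad \alpha=1-\Delta,\quad 0<\Delta<1.
\]

\subsection{Entropy, Moments, and Sample Size}

Shannon entropy is a standard statistic for monitoring network traffic \cite{Lall}. It is the limit, as $\Delta\to0$, of the R\'enyi entropy
\[
H_\alpha=\frac1\Delta\log\frac{\F}{F_{(1)}^\alpha};
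\]
see \cite{HNO} for rates of convergence. One counter gives $F_{(1)}$ exactly. A relative error $\epsilon=\nu\Delta<1$ in $\F$ then changes $H_\alpha$ by at most $\nu/(1-\nu\Delta)$. For the sample size to stay bounded as $\Delta\to0$, one therefore wants a relative variance of order $\Delta^2/k$. Symmetric stable projections \cite{Indyk} give order $1/k$, and the first estimators for {\em Compressed Counting} \cite{Li09} give order $\Delta/k$.

\subsection{Previous Analyses}

\begin{itemize}
\item Li \cite[Theorem 1]{Li10} reached order $\Delta^2/k$ with a negative power of a sample mean. His proof computes three moments of that mean and expands the power in a Taylor series.

\textbf{Comment}: The remainder is not estimated there. Doing so takes a further argument, uniform in $\Delta$, because the power is singular at zero. Indeed, the variance is infinite for $k\le2$. We use an exact formula and never expand in the sample mean.

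\item The tail bounds in \cite[Theorem 3]{Li10} are Chernoff bounds, whose parameters solve equations between infinite series. The constants are then studied by Stirling's formula, by numerical evaluation, and by an expansion of the optimizer. Li and Zhang \cite{LZ} developed the same algorithm further. Clifford and Cosma \cite{CC} treat the limiting sketch at $\alpha=1$; they also use the delta method, an infinite series, and numerical constants.

\textbf{Comment}: We keep Chernoff's inequality. After a change of parameter, the optimization takes one differentiation.

\item The moments of the summand are, up to simple factors, the binomial coefficients $\binom{n/\Delta}{n}$. Their generating function is classical \cite[(5.61)]{GKP}. The laws with these moments are studied in \cite{MP}, and their relation to stable laws is recorded in \cite[Remark 1]{HSW}.

\textbf{Comment}: Near $u=0$, Lemma \ref{lem_L} below is a reparametrization of that generating function, so we do not claim it as a new fact. We prove it directly. The device of dividing an exponential variable by a stable one is also known \cite{SS}, \cite[Sec.~3.2]{Pitman}. What we add is the resulting analysis of the estimator.
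\end{itemize}

\section{The Algorithm and Its Variance}

The sketch stores $x_j=\sum_i r_{ij}A[i]$ for $j=1,\dots,k$. The $r_{ij}$ are independent copies of a positive stable variable $Z$, whose law is defined by
\begin{equation}\label{eqn_Z}
E e^{-\lambda Z}=e^{-\lambda^\alpha},\qquad\lambda\ge0.
\end{equation}
Li's estimator is
\[
\hF=\frac1{\Delta^\Delta}\left[\frac{k}{\sum_{j=1}^k x_j^{-\alpha/\Delta}}\right]^\Delta.
\]

\begin{theorem}\label{thm_var}
With absolute implied constants, for all $0<\Delta<1$,
\begin{align*}
E\big(\hF\big)&=\F\left(1+O\left(\frac\Delta k\right)\right),&&k\ge2,\\
Var\big(\hF\big)&=\frac{\Delta^2}{k}\F^2\left(3-2\Delta+O\left(\frac1k\right)\right),&&k\ge3.
\end{align*}
The mean is infinite for $k=1$, and the second moment is infinite for $k\le2$.

\noindent\textbf{Proof:} See Appendix \ref{app_var}.
\end{theorem}

\subsection{Review of Skewed Stable Projections}

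In \cite{Li10} the entries are generated as
\[
\frac{\sin(\alpha V)}{(\sin V)^{1/\alpha}}\left[\frac{\sin(\Delta V)}{W}\right]^{\Delta/\alpha},
\]
with $V$ uniform on $(0,\pi)$ and $W$ an independent exponential of mean one. This is Kanter's sampler for the law (\ref{eqn_Z}) \cite[Corollary 4.1]{Kanter}. We assume nothing about stable laws beyond (\ref{eqn_Z}).

By independence, $Ee^{-\lambda x_j}=\exp(-\F\lambda^\alpha)$, so $x_j=\F^{1/\alpha}Z_j$ for independent copies $Z_j$ of $Z$. Hence
\begin{equation}\label{eqn_R}
R:=\frac{\hF}{\F}=\bar T^{-\Delta},\qquad \bar T=\frac1k\sum_{j=1}^kT_j,
\end{equation}
where the $T_j$ are independent copies of $T=\Delta Z^{-\alpha/\Delta}$.

\subsection{The Laplace Transform}

Define
\begin{equation}\label{eqn_tau}
\tau(u)=u(1+\Delta u)^{\alpha/\Delta},\qquad\text{so that}\qquad
\tau'(u)=(1+u)(1+\Delta u)^{\alpha/\Delta-1}.
\end{equation}
Thus $\tau$ is an increasing bijection from $(-1,\infty)$ onto $(-\alpha^{\alpha/\Delta},\infty)$, with $\tau(0)=0$.

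\begin{lemma}\label{lem_L}
For every $u>-1$,
\[
Ee^{-\tau(u)T}=\frac1{1+u}.
\]
\textbf{Proof:} See Appendix \ref{app_L}.
\end{lemma}

\subsection{The Intuition Behind the Proof}

In the parameter $u$, the variable $T$ has the Laplace transform of an exponential variable, whatever $\Delta$ is. Summing $k$ copies only raises $1/(1+u)$ to the $k$th power. As a result, the $n$th moment of $R$ is the $n$th moment of a fixed smooth function $h$ of one Gamma variable, with shape $1+n\Delta$ and rate $k$.

This shows where the two factors of $\Delta$ come from. The slope of $h$ at zero is $\Delta(3-2\Delta)/2$. Passing from the first moment to the second moves the Gamma variable by $\Delta/k$ on average. Twice the product of these numbers is the leading term of $Var(R)$.

\section{The Tail Bounds}

For $u>-1$, put
\[
\phi(u)=(1+\Delta u)\left(\frac{1+u}{1+\Delta u}\right)^{2\Delta},\qquad
I(u)=\log(1+u)-\frac{u(1+\Delta u)}{(1+u)^2}.
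\]
Both factors of $\phi$ are positive and strictly increasing. So $\phi$ increases from $0$ to $\infty$, and $\phi(0)=1$.

\begin{theorem}\label{thm_tail}
Let $k\ge1$ and $0<\Delta<1$. For $\epsilon>0$, define $u_R$ by $\phi(u_R)=1+\epsilon$. Then
\[
\PR\left(\hF\ge(1+\epsilon)\F\right)\le\exp\left(-k\frac{\epsilon^2}{G_R}\right),\qquad\frac{\epsilon^2}{G_R}=I(u_R).
\]
For $0<\epsilon<1$, define $u_L$ by $\phi(u_L)=1-\epsilon$. Then
\[
\PR\left(\hF\le(1-\epsilon)\F\right)\le\exp\left(-k\frac{\epsilon^2}{G_L}\right),\qquad\frac{\epsilon^2}{G_L}=I(u_L).
\]
These are the optimal Chernoff bounds for $\bar T$.

\noindent\textbf{Proof:} See Appendix \ref{app_tail}.
\end{theorem}

The next lemma gives the sample complexity. Part (i) is \cite[Lemma 7]{Li10}. Part (ii) makes \cite[Lemma 6]{Li10} explicit, with the constants found numerically in that paper.

\begin{lemma}\label{lem_G}
Let $\epsilon=\nu\Delta$ and $0<\Delta<1$.
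\begin{enumerate}
\item[(i)] As $\nu\to0$, both $G_R/\Delta^2$ and $G_L/\Delta^2$ tend to $6-4\Delta$.
\item[(ii)] If $0<\nu\le1$, then $G_R\le9\Delta^2$ and $G_L\le6\Delta^2$. Hence $k\ge9\nu^{-2}\log(2/\delta)$ samples give $|\hF-\F|\le\nu\Delta\F$ with probability at least $1-\delta$.
\end{enumerate}
\textbf{Proof:} See Appendix \ref{app_G}.
\end{lemma}

\section{The Connection to the Series Form of the Bounds}

We check that Theorem \ref{thm_tail} contains \cite[Theorem 3]{Li10} with the same constants. With $z=(1\pm\epsilon)^{-1/\Delta}$, the exponents there are the stationary values, over $t>0$, of
\begin{equation}\label{eqn_series}
-\log M(\mp t)\mp\frac{tz}{\Delta},\qquad
M(t)=\sum_{n=0}^\infty\frac{t^n}{n!}\frac{\Gamma(1+n/\Delta)}{\Gamma(1+n\alpha/\Delta)}.
\end{equation}
Upper signs refer to the right tail. By (\ref{eqn_mom}) below, the Gamma ratio equals $E(T/\Delta)^n$. So $M(t)=Ee^{tT/\Delta}$ inside the interval of convergence. Letting $u\downarrow-1$ in Lemma \ref{lem_L} shows that its radius is $\Delta\alpha^{\alpha/\Delta}$.

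The substitution $t=\pm\Delta\tau(u)$ turns the exponent in (\ref{eqn_series}) into $\log(1+u)-z\tau(u)$, whose only stationary point is found in Appendix \ref{app_tail}. Li's parameters are therefore
\[
t_R=\Delta\tau(u_R),\qquad t_L=-\Delta\tau(u_L),
\]
and his $G_R,G_L$ agree with ours. The point $t_L$ always lies inside the interval of convergence. The point $t_R$ leaves it when $\epsilon$ is large, and Theorem \ref{thm_tail} covers that range too.

\section{Conclusion}

The bias, the variance and the tail bounds of Li's estimator all follow from Lemma \ref{lem_L}. Because the lemma is exact, uniformity in $\Delta$ for the bias and variance comes down to bounding one second derivative, and the tail constants are elementary functions of one parameter.

\appendix

\section{Proof of Lemma \ref{lem_L}}\label{app_L}

From here on, $W$ is an exponential variable of mean one, independent of everything else. For any positive random variable $X$,
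\begin{equation}\label{eqn_W}
\PR(W/X>\lambda)=Ee^{-\lambda X},\qquad\lambda\ge0.
\end{equation}
In particular, (\ref{eqn_Z}) says that $W/Z\eqd W^{1/\alpha}$. Taking moments of order $-p$ gives
\begin{equation}\label{eqn_mom}
EZ^p=\frac{\Gamma(1-p/\alpha)}{\Gamma(1-p)},\qquad p<\alpha.
\end{equation}

Let $U>0$ satisfy $\PR(U>u)=1/(1+u)$. For $0<s<\Delta$, (\ref{eqn_tau}), the beta integral and (\ref{eqn_mom}) give
\begin{align*}
E\tau(U)^s&=\int_0^\infty\frac{s\,\tau(u)^{s-1}\tau'(u)}{1+u}\,du
=s\int_0^\infty u^{s-1}(1+\Delta u)^{s\alpha/\Delta-1}\,du\\
&=\frac{\Gamma(1+s)\,\Gamma(1-s/\Delta)}{\Delta^s\,\Gamma(1-s\alpha/\Delta)}=E(W/T)^s.
\end{align*}
Positive random variables whose moments are finite and equal on an open interval of orders have the same law (uniqueness of the Mellin transform). So $W/T\eqd\tau(U)$. By (\ref{eqn_W}), this is the lemma for $u\ge0$.

For negative $u$, take $\lambda=(\alpha/x)^{1/\Delta}$ in Markov's inequality $\PR(Z\le x)\le e^{\lambda x-\lambda^\alpha}$. With $y=\Delta x^{-\alpha/\Delta}$, the result reads $\PR(T\ge y)\le\exp(-\alpha^{\alpha/\Delta}y)$. Thus $Ee^{-tT}$ is finite, and hence analytic, for $t>-\alpha^{\alpha/\Delta}$. Both sides of the lemma are then analytic on $u>-1$. They agree for $u\ge0$, so they agree throughout. $\Box$

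\section{Proof of Theorem \ref{thm_var}}\label{app_var}

\textbf{An exact formula.} For $y\ge0$, write $\tau(e^y-1)=y\,h(y)^{1/\Delta}$, where
\[
h=a^\Delta b^\alpha,\qquad a(y)=\frac{e^y-1}{y}=\int_0^1e^{sy}ds,\qquad b(y)=\alpha+\Delta e^y.
\]
By (\ref{eqn_W}) and Lemma \ref{lem_L}, $\PR\big(W/(k\bar T)>\tau(e^y-1)\big)=e^{-ky}$. That is, $W/(k\bar T)\eqd\tau(e^{W/k}-1)$. Multiplying by $k$ and raising to the power $\Delta$, we get
\[
W^\Delta R\eqd W^\Delta h(W/k).
\]
Take $n$th moments and divide by $EW^{n\Delta}=\Gamma(1+n\Delta)$:
\begin{equation}\label{eqn_exact}
ER^n=E\,h(Y_n)^n,\qquad Y_n\sim\text{Gamma with shape }1+n\Delta\text{ and rate }k.
\end{equation}
The density of $Y_n$ is proportional to $y^{n\Delta}e^{-ky}$, and $h(y)\sim\Delta^\alpha y^{-\Delta}e^y$ as $y\to\infty$. So $ER^n$ is finite exactly when $k>n$.

\medskip\noindent\textbf{A bound on $h''$.} We have $h(0)=1$ and $h'(0)=\Delta/2+\alpha\Delta=\Delta(3-2\Delta)/2$. The functions $a$ and $b$ are moment generating functions, so they are log-convex, and so is $h$. Since $a''\le a\le e^y$ and $b''=\Delta e^y\le b\le e^y$,
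\[
0\le h''=h\left[\Delta\frac{a''}{a}+\alpha\frac{b''}{b}-\alpha\Delta\Big(\frac{a'}{a}-\frac{b'}{b}\Big)^2\right]
\le\Delta e^y+\Delta e^y\Big(\frac ab\Big)^\Delta\le3\Delta e^y.
\]
The last step uses $(a/b)^\Delta\le\Delta^{-\Delta}\le e^{1/e}<2$. Put $q=h-1$. Integrating, and using $0\le q'(0)\le3\Delta$, we obtain
\begin{equation}\label{eqn_q}
0\le q(y)\le3\Delta ye^y,\qquad 0\le q'(y)-q'(0)\le3\Delta ye^y.
\end{equation}

\medskip\noindent\textbf{The mean and variance.} A Gamma variable $Y$ with shape $s$ and rate $k>c$ satisfies
\begin{equation}\label{eqn_gamma}
E\left(Y^me^{cY}\right)=\frac{s(s+1)\cdots(s+m-1)}{k^m}\left(1-\frac ck\right)^{-s-m}.
\end{equation}
By (\ref{eqn_exact})--(\ref{eqn_gamma}), $ER-1=Eq(Y_1)=O(\Delta/k)$ for $k\ge2$, as claimed. For $k\ge3$,
\[
Var(R)=2E\big[q(Y_2)-q(Y_1)\big]+E\big[q(Y_2)^2\big]-\big(Eq(Y_1)\big)^2,
\]
and the last two terms are $O(\Delta^2/k^2)$ by (\ref{eqn_q}) and (\ref{eqn_gamma}).

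For the first term, realize $Y_2$ as $Y_1+\xi$, where $\xi$ is an independent Gamma variable with shape $\Delta$ and rate $k$. By (\ref{eqn_q}),
\[
0\le q(Y_2)-q(Y_1)-q'(0)\,\xi\le3\Delta\,\xi\,(Y_1+\xi)\,e^{Y_1+\xi}.
\]
Formula (\ref{eqn_gamma}) gives $E(\xi e^\xi)=O(\Delta/k)$ and $E(\xi^2e^\xi)=O(\Delta/k^2)$, so the right side has mean $O(\Delta^2/k^2)$. Finally $E\xi=\Delta/k$, and therefore
\[
Var(R)=2q'(0)\frac\Delta k+O\left(\frac{\Delta^2}{k^2}\right)=\frac{\Delta^2}{k}\left(3-2\Delta+O\left(\frac1k\right)\right).\qquad\Box
\]

\section{Proof of Theorem \ref{thm_tail}}\label{app_tail}

Let $z=(1\pm\epsilon)^{-1/\Delta}$. By (\ref{eqn_R}), the right tail event is $\{\bar T\le z\}$ and the left tail event is $\{\bar T\ge z\}$. Apply Markov's inequality to $e^{-k\tau(u)\bar T}$, with $u>0$ for the right tail and $-1<u<0$ for the left. By Lemma \ref{lem_L}, the probability is at most $e^{-k\Psi(u)}$, where
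\[
\Psi(u)=\log(1+u)-z\tau(u),\qquad\Psi'(u)=\frac{1-z\,\phi(u)^{1/\Delta}}{1+u}.
\]
Since $\phi$ is increasing, $\Psi$ has one stationary point, its maximum, at $\phi(u)=1\pm\epsilon$. This $u$ has the required sign. At that point
\[
z\tau(u)=\frac{\tau(u)}{\phi(u)^{1/\Delta}}=\frac{u(1+\Delta u)}{(1+u)^2},
\]
so $\Psi(u)=I(u)$. $\Box$

\section{Proof of Lemma \ref{lem_G}}\label{app_G}

(i) Each constant equals $(\phi(u)-1)^2/I(u)$, at $u=u_R$ or $u=u_L$, and $u\to0$ as $\nu\to0$. The limit follows from
\[
\phi(u)-1\sim\Delta(3-2\Delta)u,\qquad I(u)\sim(3-2\Delta)u^2/2.
\]

\noindent(ii) We evaluate $\Psi$ at $u=\pm\nu/3$. Then $z=(1+3\Delta u)^{-1/\Delta}$, so $z\tau(u)=ue^{-cu}$ with
\[
c=\int_1^3\frac{ds}{1+\Delta us}+\int_0^1\frac{\Delta\,ds}{1+\Delta us}.
\]
It follows that
\[
\frac{\Psi(u)}{u^2}=f(c,u):=\int_0^1\left(ce^{-cus}-\frac{s}{1+us}\right)ds.
\]
Since $\epsilon^2=9\Delta^2u^2$, it suffices to show $f\ge3/2$ for the left tail and $f\ge1$ for the right. The function $f$ increases in $c$, because $\partial f/\partial c=e^{-cu}$. It decreases in $u$ wherever $c^2e^{-cus}>(1+us)^{-2}$ for all $s\in[0,1]$.

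If $-1/3\le u<0$, then $c\ge2$. As $4>9/4$, we get $f(c,u)\ge f(2,u)\ge f(2,0)=3/2$.

If $0<u\le1/3$, Jensen's inequality gives
\[
c\ge\frac{2}{1+2\Delta/3}+\frac{\Delta}{1+\Delta/6}=2-\frac{\Delta(6-8\Delta)}{(3+2\Delta)(6+\Delta)}\ge2-\frac{9/8}{18}=\frac{31}{16}=:c_0.
\]
As $c_0^2e^{-c_0/3}>1$, we get
\[
f(c,u)\ge f(c_0,1/3)=9\log\tfrac43-3e^{-31/48}>2.58-1.58=1.
\]
The sample size follows by adding the two tail bounds. $\Box$

\end{document}
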